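\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\sO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title[Periods of complete families]{Periods of complete families of canonically polarized manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
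We prove that a smooth family of canonically polarized threefolds with $b_2=1$ over a projective curve is isotrivial as soon as its periods are constant. The same holds in any fiber dimension $n$ if the fibers have the even Betti numbers of projective space and $\chi(\sO)<(1-n)/2$. For such fibers, a projective base with amenable fundamental group carries only isotrivial families, even if it is of general type.

No infinitesimal Torelli theorem is used. We attach positive operators to the primitive cohomology of a family with constant periods, and show that the alternating sum of their traces vanishes. Holomorphic forms of odd degree then make the negative terms of this sum too large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction and main results}
We work over $\bC$. Lohmann \cite{Loh13} proved that smooth families of canonically polarized manifolds over the open part of a log Fano pair are isotrivial. The conjectures behind his result are now theorems. The base of a family of maximal variation is of log general type, by Campana and P\u{a}un \cite{CP19}, and families over special bases are isotrivial, by Taji \cite{Taj16}.

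These results place no restriction on a base of general type. One expects further restrictions of a topological nature. L\"u, Sun and Zuo \cite{LSZ21} study them under the name \emph{topological hyperbolicity}: the base of a non-isotrivial family should have a large, and in particular non-abelian, fundamental group. This would follow from Hodge theory if the periods of the family were known to vary. We therefore ask the following.

\begin{center}
\emph{Can a complete, non-isotrivial family of canonically polarized manifolds\\ have constant periods?}
\end{center}

For curves and surfaces the answer is no. For surfaces, Riemann--Roch expresses the degree of $\det Rf_*\sO$ as a multiple of the relative Chern number $c_1c_2$, and this number is non-zero by Bogomolov's inequality. In dimension three the argument stops. The relevant Chern numbers involve $c_2^2$ and $c_1c_3$, and the standard inequalities do not determine their signs. Our main result answers the question for a class of fibers defined by numerical conditions alone.

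\begin{thm}[Period Theorem]\label{thm:period}
Let $f:Y\to C$ be a smooth projective family of canonically polarized manifolds of dimension $n\geq1$ over a smooth projective curve. Assume that a fiber $X$ satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] $n=3$ and $b_2(X)=1$.
\item[(B)] $b_{2i}(X)=1$ for $0\leq i\leq n$, and $\chi(X,\sO_X)<(1-n)/2$.
\end{enumerate}
If the monodromy group of $f$ on $H^*(X,\bQ)$ is finite, then $f$ is isotrivial.
\end{thm}

Recall that the monodromy is finite if and only if all period maps are constant. Condition (A) involves no projective model of $X$ and no hypothesis on its canonical system. The theorem gives an isotriviality criterion that depends only on the topology of the base.

\begin{thm}[Isotriviality Theorem]\label{thm:isotrivial}
Let $B$ be a normal projective variety, and let $U\subset B$ be a smooth open subset whose complement has codimension at least two. Consider a smooth projective family of canonically polarized manifolds over $U$ whose fibers satisfy (A) or (B). Then either the family is isotrivial, or its monodromy group in $\GL(H^*(X,\bQ))$ contains a non-abelian free group.

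In particular, the family is isotrivial if $\pi_1(U)$ is amenable, or if the \'etale fundamental group of $U$ is finite.
\end{thm}

These results fall short of a full answer. We do not treat fibers with arbitrary even cohomology, and we do not allow a boundary divisor in the base. We also do not know whether complete non-isotrivial families of type (A) exist. Remark~\ref{rem:missing} identifies the estimate that is missing in general.

\subsection{Outline of paper}
Suppose that the monodromy is trivial and the family is not isotrivial. In Section~\ref{sec:operators} we use an ample class $L$ on $Y$ to define a positive endomorphism $T_k$ of the primitive cohomology of $X$ in each degree $k$. We prove that
\[
\sum_k(-1)^k\tr T_k=L\cdot c_n(T_{Y/C}).
\]
For $L=K_{Y/C}$, Riemann--Roch shows that the right-hand side vanishes.

Positivity of the $T_k$ does not contradict this, because even and odd degrees can cancel. Section~\ref{sec:threshold} supplies the comparison that is needed. A holomorphic $k$-form on $X$ extends to $Y$ and defines a curve class that is non-negative on effective divisors. This forces $T_k\geq T_0/(n+1)$ on holomorphic forms.

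The Period Theorem is proved in Section~\ref{sec:proof}. Case (B) follows directly. In Case (A), Yau's inequality leaves one borderline possibility, which we exclude with Bogomolov's inequality on $Y$. Section~\ref{sec:consequences} contains the proof of Theorem~\ref{thm:isotrivial} and some consequences for the geometry of the base.

\subsection{Acknowledgements}
Isotriviality of smooth families of minimal surfaces of general type over curves of genus at most one is due to Migliorini \cite{Mig95}. The Riemann--Roch identity for $c_1c_n$ used in Lemma~\ref{lem:chern} is the one of Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV94}. The lifting in Lemma~\ref{lem:lift} is a special case of a splitting of Deligne \cite{Del94}. The operators $T_k$ are modelled on Beilinson's geometric height pairing \cite{Bei87}.

\section{Operators on primitive cohomology}\label{sec:operators}

\subsection{Families with trivial monodromy}
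The following notation is in force throughout Sections~\ref{sec:operators} and~\ref{sec:threshold}.

\begin{notation}\label{not:setup}
Let $f:Y\to C$ be a smooth projective morphism onto a smooth projective curve, with connected fibers of dimension $n\geq1$. Assume that all local systems $R^kf_*\bQ$ are constant. Fix a fiber $X$, and write $\eps\in H^2(Y)$ for its class. Let $L$ be an ample class on $Y$, and set $V:=L^n\cdot\eps>0$. We also write $L$ for its restriction to $X$. For $0\leq k\leq n$, set
\[
P^k:=\ker\bigl(L^{n-k+1}:H^k(X)\to H^{2n-k+2}(X)\bigr).
\]
Cohomology has rational coefficients, extended to $\bC$ when Hodge types are discussed.
\end{notation}

By Deligne's theorem of the fixed part \cite[4.1.1, 4.1.2]{Del71}, the restriction $H^*(Y)\to H^*(X)$ is surjective and the Hodge filtration on $R^kf_*\bC$ is constant. By Leray--Hirsch, $H^*(Y)$ is a free module over $H^*(C)$, and any homogeneous lift of a basis of $H^*(X)$ is a basis.

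The group $H^k(Y)$ is therefore filtered by sub-Hodge structures with successive quotients
\begin{equation}\label{eq:leray}
H^k(X),\qquad H^1(C)\otimes H^{k-1}(X),\qquad \eps H^{k-2}(X).
\end{equation}
Here $\eps y$ denotes the product of $\eps$ with any lift of $y\in H^*(X)$. The map $y\mapsto\eps y$ is well defined and injective. On each of the three quotients, $L$ acts through its action on $H^*(X)$.

\subsection{Canonical lifts}

\begin{lem}[Lifts of primitive classes]\label{lem:lift}
Every $x\in P^k$ has a unique lift $\tilde x\in H^k(Y)$ such that
\begin{equation}\label{eq:lift}
L^{n-k+1}\tilde x\in\eps H^{2n-k}(X)\quad\text{and}\quad L^{n-k+2}\tilde x=0.
\end{equation}
The map $x\mapsto\tilde x$ is a morphism of Hodge structures. There is a unique endomorphism $T_k$ of the Hodge structure $P^k$ with
\begin{equation}\label{eq:T}
L^{n-k+1}\tilde x=\eps L^{n-k}T_kx.
\end{equation}
\end{lem}

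\begin{proof}
Start with any lift $x'$. Since $x$ is primitive, $L^{n-k+1}x'$ restricts to zero on $X$. It thus has a class in $H^1(C)\otimes H^{2n-k+1}(X)$. By Hard Lefschetz,
\[
L^{n-k+1}:H^{k-1}(X)\to H^{2n-k+1}(X)
\]
is bijective. We can therefore correct $x'$ so that the first condition in \eqref{eq:lift} holds, and this determines $x'$ modulo $\eps H^{k-2}(X)$.

After this correction, $L^{n-k+2}x'$ lies in $\eps H^{2n-k+2}(X)$. The map
\[
L^{n-k+2}:H^{k-2}(X)\to H^{2n-k+2}(X)
\]
is also bijective. So exactly one further correction by an element of $\eps H^{k-2}(X)$ achieves the second condition.

The classes in $H^k(Y)$ that satisfy \eqref{eq:lift} form a sub-Hodge structure. We have shown that restriction maps it isomorphically onto $P^k$. The inverse map is then a morphism of Hodge structures.

Finally, write $L^{n-k+1}\tilde x=\eps y$. Then $Ly=0$. By the Lefschetz decomposition, the kernel of $L$ on $H^{2n-k}(X)$ is $L^{n-k}P^k$. This defines $T_k$, and $T_k$ preserves Hodge types because all maps involved do.
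\end{proof}

For $k=0$, the operator is multiplication by the number
\begin{equation}\label{eq:T0}
T_0=L^{n+1}/V>0.
\end{equation}
For $p+q=k$, we equip $P^{p,q}$ with the positive definite Hodge--Riemann form
\[
\langle x,y\rangle:=i^{p-q}(-1)^{k(k-1)/2}\int_XL^{n-k}\,x\,\bar y .
\]

\begin{lem}[Positivity]\label{lem:positive}
For every non-zero $x\in P^{p,q}$ we have
\begin{equation}\label{eq:HR}
\langle T_kx,x\rangle=i^{p-q}(-1)^{k(k-1)/2}\int_YL^{n-k+1}\,\tilde x\,\overline{\tilde x}>0 .
\end{equation}
In particular, the trace of $T_k$ on $P^{p,q}$ is positive whenever $P^{p,q}\neq0$.
\end{lem}

\begin{proof}
The equality follows from \eqref{eq:T}. The class $\tilde x$ is non-zero and of type $(p,q)$. Since $\dim Y=n+1$, the second condition in \eqref{eq:lift} says that it is primitive on $Y$. The inequality is then the Hodge--Riemann relation on $Y$.
\end{proof}

\subsection{The trace formula}

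\begin{prop}[Trace formula]\label{prop:trace}
In the setting of Notation~\ref{not:setup},
\[
\sum_{k=0}^n(-1)^k\tr T_k=\int_YL\cdot c_n(T_{Y/C}).
\]
\end{prop}

\begin{proof}
Set $A:=H^*(C)$ and $H:=H^*(Y)$. We compute in two ways the supertrace, with values in $A$, of multiplication by $L$ on the graded free $A$-module $H$.

First choose a basis of each $P^k$. As $x$ runs through these bases, the classes $L^j\tilde x$ with $0\leq j\leq n-k$ form an $A$-basis of $H$. If $j<n-k$, multiplication by $L$ sends $L^j\tilde x$ to another basis element, and so contributes no diagonal entry. If $j=n-k$, then
\[
L\cdot L^{n-k}\tilde x=\eps\cdot L^{n-k}\widetilde{T_kx}.
\]
The class $L^{n-k}\tilde x$ has the parity of $k$. Hence the supertrace is $\sum(-1)^k\tr T_k$ times the class of a point of $C$.

For the second computation, consider the pairing $H\times H\to A$ given by $(u,v)\mapsto f_*(uv)$. Modulo the nilpotent ideal $A^{>0}$ it is Poincar\'e duality on $X$, so it is perfect. Leray--Hirsch gives $H^*(Y\times_CY)=H\otimes_AH$. Letting a class $w$ act as the correspondence $v\mapsto p_{1*}(w\cdot p_2^*v)$ therefore gives an isomorphism
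\[
H^*(Y\times_CY)\cong\End_A(H).
\]
Let $\delta:Y\to Y\times_CY$ be the diagonal. We claim that the supertrace of $w$ is $f_*\delta^*w$. It suffices to check this for $w=p_1^*u\cdot p_2^*u'$ with $u,u'$ homogeneous. This class acts by $v\mapsto u\cdot f_*(u'v)$, and its supertrace is
\[
(-1)^{\deg u\,\deg u'}f_*(u'u)=f_*(uu'),
\]
as claimed.

Multiplication by $L$ corresponds to $w=\delta_*L$. The normal bundle of $\delta$ is $T_{Y/C}$, so $\delta^*\delta_*L=L\cdot c_n(T_{Y/C})$. Comparing the two computations proves the formula.
\end{proof}

\section{Holomorphic forms and the pseudo-effective threshold}\label{sec:threshold}

We now compare the operators $T_k$ for different $k$. The link between them is the number
\[
\mu:=\sup\{t\in\bR\mid L-t\eps\text{ is pseudo-effective}\}.
\]
It is finite, as one sees by intersecting with $L^n$.

\subsection{A lower bound for the threshold}
For a divisor $D$ on a projective manifold of dimension $d$, write
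\[
\hat h^i(D):=\limsup_{m\to\infty}\frac{h^i(mD)}{m^d/d!}.
\]
These functions extend to continuous homogeneous functions on the real N\'eron--Severi space. We need the following result of de~Fernex, K\"uronya and Lazarsfeld.

\begin{fact}[{\cite[Theorem 4.1]{dFKL07}}]\label{fact:dFKL}
Let $D$ be a divisor on a projective manifold. Suppose that there is a very ample divisor $G$ such that $\hat h^i(D-sG)=0$ for all $i>0$ and all sufficiently small $s\geq0$. Then $D$ is ample.
\end{fact}

\begin{lem}\label{lem:threshold}
We have $\mu\geq T_0/(n+1)$. If equality holds, then $L-\mu\eps$ is nef and $(L-\mu\eps)^{n+1}=0$.
\end{lem}

\begin{proof}
Set $\tau:=T_0/(n+1)$, and for $t\in\bQ$ set $L_t:=L-tX$. Since $\eps^2=0$,
\[
L_t^{n+1}=(n+1)V(\tau-t).
\]
Let $m$ be large and divisible. By relative Serre vanishing, $\sO_Y(mL_t)$ has no higher direct images on $C$. As $C$ is a curve, $h^i(mL_t)=0$ for $i\geq2$. Asymptotic Riemann--Roch now gives
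\begin{equation}\label{eq:RR}
\hat h^0(L_t)-\hat h^1(L_t)=(n+1)V(\tau-t).
\end{equation}
Thus $L_t$ is big for $t<\tau$, which proves $\mu\geq\tau$.

Suppose that $\mu=\tau$, and choose rational numbers $t<\tau<t'$. Then $h^0(mL_{t'})=0$. Subtracting the fiber $X$ one copy at a time, we find
\[
h^0(mL_t)\leq m(t'-t)\,h^0(X,mL).
\]
Letting $t'$ decrease to $\tau$ yields $\hat h^0(L_t)\leq(n+1)V(\tau-t)$. By \eqref{eq:RR} and continuity, $\hat h^i(L_t)=0$ for all $i>0$ and all real $t<\tau$.

Fix a rational $t<\tau$. For small $s\geq0$ we have $L_t-sL=(1-s)L_{t/(1-s)}$ and $t/(1-s)<\tau$. Fact~\ref{fact:dFKL}, applied to multiples of $L_t$ and $L$, shows that $L_t$ is ample. Hence $L-\tau\eps$ is nef. Its top self-intersection is zero by the first formula of the proof.
\end{proof}

\subsection{The contribution of holomorphic forms}
Every class of type $(k,0)$ or $(0,k)$ on $X$ is primitive.

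\begin{prop}\label{prop:forms}
For $1\leq k\leq n$ we have
\[
\tr T_k\geq2\mu\,h^{k,0}(X).
\]
The inequality is strict unless $P^k_\bC=H^{k,0}(X)\oplus H^{0,k}(X)$.
\end{prop}

\begin{proof}
Let $x\in H^{k,0}(X)$. By Lemma~\ref{lem:lift}, the class $\tilde x$ is represented by a holomorphic $k$-form $\alpha$ on $Y$. Choose a K\"ahler form $\omega$ in the class $L$. The closed $(n,n)$-form
\[
\gamma:=i^{k^2}\alpha\wedge\bar\alpha\wedge\omega^{n-k}
\]
is non-negative on every complex hyperplane in every tangent space of $Y$. Its integral over any effective divisor is therefore non-negative. By passing to the limit, $(L-\mu\eps)\cdot[\gamma]\geq0$.

Since $i^{k^2}=i^k(-1)^{k(k-1)/2}$, Equation~\eqref{eq:HR} gives $L\cdot[\gamma]=\langle T_kx,x\rangle$. We also have $\eps\cdot[\gamma]=\langle x,x\rangle$. Consequently
\[
\langle T_kx,x\rangle\geq\mu\langle x,x\rangle .
\]
So the trace of $T_k$ on $H^{k,0}(X)$ is at least $\mu h^{k,0}(X)$. Because $T_k$ is real, its trace on $H^{0,k}(X)$ is the same. By Lemma~\ref{lem:positive}, every other non-zero summand $P^{p,q}$ contributes a positive amount.
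\end{proof}

\section{Families with constant periods}\label{sec:proof}

\subsection{General strategy and setup}
We prove Theorem~\ref{thm:period} by contradiction. Assume that $f$ has finite monodromy and is not isotrivial. After a finite \'etale base change, all $R^kf_*\bQ$ are constant.

Write $K:=K_{Y/C}$ and $c_i:=c_i(T_{Y/C})$, so that $c_1=-K$. For a non-isotrivial smooth family of canonically polarized manifolds over a projective curve, the bundle $f_*\sO_Y(mK)$ is ample for all large and divisible $m$, see \cite{Kol87} and \cite{EV90}. For such $m$, the variety $Y$ embeds in the projectivization of this bundle, and the tautological bundle restricts to $\sO_Y(mK)$. Hence $K$ is ample on $Y$.

We can thus apply Sections~\ref{sec:operators} and~\ref{sec:threshold} with $L:=K$.

\begin{lem}[Vanishing of Chern numbers]\label{lem:chern}
We have $\int_Yc_1c_n=0$. If $n=3$, then also
\begin{equation}\label{eq:todd}
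3c_2^2+4K^2c_2=K^4 .
\end{equation}
\end{lem}

\begin{proof}
The Hodge filtration is constant, so all bundles $R^qf_*\Omega^p_{Y/C}$ are trivial. Grothendieck--Riemann--Roch gives
\begin{equation}\label{eq:GRR}
\int_Y\ch(\Omega^p_{Y/C})\td(T_{Y/C})=0\qquad\text{for all }p.
\end{equation}
Let $x_1,\dots,x_n$ be the Chern roots of $T_{Y/C}$. Differentiating the identity
\[
\sum_p(-t)^p\ch(\Omega^p_{Y/C})=\prod_j(1-te^{-x_j})
\]
at $t=1$ and multiplying by the Todd class, we obtain
\[
\sum_p(-1)^pp\,\ch(\Omega^p_{Y/C})\td(T_{Y/C})=-\sum_i\frac{x_i}{e^{x_i}-1}\prod_{j\neq i}x_j .
\]
The part of degree $n+1$ on the right is $-c_1c_n/12$. This proves the first assertion.

For $n=3$ we have $c_4=0$, and the case $p=0$ of \eqref{eq:GRR} reads
\[
-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3=0 .
\]
Together with $c_1c_3=0$, this gives \eqref{eq:todd}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:period} in Case (B)}
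Under either hypothesis, all even Betti numbers of $X$ equal one. Hence $P^k=0$ for every even $k>0$. In particular $h^{k,0}(X)=0$ for these $k$, so
\[
s:=\sum_{k\text{ odd}}h^{k,0}(X)=1-\chi(X,\sO_X).
\]
By Lemma~\ref{lem:chern}, the right-hand side of the trace formula vanishes. Combining Proposition~\ref{prop:trace}, Proposition~\ref{prop:forms} and Lemma~\ref{lem:threshold}, we get
\begin{equation}\label{eq:chain}
T_0=\sum_{k\text{ odd}}\tr T_k\;\geq\;2s\mu\;\geq\;\frac{2s}{n+1}\,T_0 .
\end{equation}
Since $T_0>0$, it follows that $2s\leq n+1$. This means $\chi(X,\sO_X)\geq(1-n)/2$, contrary to (B). \qed

\subsection{Proof of Theorem~\ref{thm:period} in Case (A)}
From now on $n=3$ and $b_2(X)=1$.

\subsubsection{Bogomolov's inequality on the total space}

\begin{lem}\label{lem:bogomolov}
If $N=K-t\eps$ is nef for some $t\in\bR$, then
\[
(3c_2-K^2)\cdot N^2\geq0 .
\]
\end{lem}

\begin{proof}
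For $t'<t$ the class $K-t'\eps$ is ample. Indeed, it is a positive combination of $N$ and $K+r\eps$ for $r\gg0$. By continuity, we may therefore assume that $t$ is rational and $N$ is ample.

Set $E:=\Omega^1_{Y/C}$. The fiber $X$ carries a K\"ahler--Einstein metric, so $E|_X$ is slope semistable with respect to $K_X=N|_X$, see \cite[Chapter V]{Kob87}. Let $S$ be a smooth surface cut out by general members of two large multiples of $N$. For large multiples, the restriction of these linear systems to $X$ is complete. By the Mehta--Ramanathan theorem \cite[Theorem 7.2.1]{HL10}, we can thus arrange that $E$ is semistable on the smooth connected curve $S\cap X$. As semistability is open, $E$ is semistable on a general fiber $\Gamma$ of $S\to C$.

Suppose that the asserted inequality fails. Then the rank three bundle $E|_S$ has negative discriminant. By Bogomolov's theorem \cite[Theorem 7.3.3]{HL10}, there is a saturated subsheaf $F\subset E|_S$, of rank one or two, such that
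\[
\xi:=\frac{c_1(F)}{\rk F}-\frac{c_1(E|_S)}3
\]
has positive square and positive degree on ample classes. The class of $\Gamma$ is nef and non-zero, so the Hodge index theorem gives $\xi\cdot\Gamma>0$. Then $F|_\Gamma$ destabilizes $E|_\Gamma$, a contradiction.
\end{proof}

\subsubsection{Reduction to the borderline case}
Yau's inequality \cite{Yau77} states that
\begin{equation}\label{eq:yau}
c_2(X)\cdot K_X\geq\tfrac38K_X^3 .
\end{equation}
Hence $\chi(X,\sO_X)=-c_2(X)\cdot K_X/24$ is negative, and $s\geq2$. On the other hand, \eqref{eq:chain} gives $2s\leq4$. So $s=2$, and both inequalities in \eqref{eq:chain} are equalities. We draw three conclusions.

First, $H^1(X)=0$. Indeed, $h^{2,0}(X)=0$ forces the Albanese image of $X$ to have dimension at most one. A surjection onto a curve would give a non-zero class of square zero in $H^2(X)$, which is impossible when $b_2(X)=1$.

Second, $P^3=H^3(X)$ by the first conclusion. The equality case of Proposition~\ref{prop:forms} then shows that $h^{2,1}(X)=0$.

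Third, $\mu=T_0/4>0$. By Lemma~\ref{lem:threshold}, the rational class
\[
N:=K-\mu\eps
\]
is nef and satisfies $N^4=0$.

\subsubsection{End of proof}
Consider the filtration \eqref{eq:leray} of $H^4(Y)$. Since $h^{2,1}(X)=0$, the middle quotient $H^1(C)\otimes H^3(X)$ has no part of type $(2,2)$. The other two quotients are one-dimensional. Therefore
\[
c_2=aN^2+b\,\eps N\qquad\text{for some }a,b\in\bQ .
\]
Restricting to $X$ and using \eqref{eq:yau}, we find $a\geq3/8$.

From $N^4=0$, $\eps N^3=V$ and $\eps^2=0$ we compute
\[
K^4=4\mu V,\qquad K^2c_2=(b+2a\mu)V,\qquad c_2^2=2abV,
\]
and also
\[
c_2N^2=bV,\qquad K^2N^2=2\mu V .
\]
Lemma~\ref{lem:bogomolov} now gives $b\geq2\mu/3$. Dividing \eqref{eq:todd} by $V$, we obtain
\[
4\mu=6ab+4b+8a\mu\geq\Bigl(\frac32+\frac83+3\Bigr)\mu .
\]
This is impossible because $\mu>0$. Theorem~\ref{thm:period} is proved. \qed

\begin{rem}\label{rem:missing}
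For an arbitrary canonically polarized fiber, set $s:=\sum_{k\text{ odd}}h^{k,0}(X)$. The argument for \eqref{eq:chain} shows that a complete non-isotrivial family with trivial monodromy satisfies
\[
\sum_{k>0\text{ even}}\tr T_k\geq\Bigl(\frac{2s}{n+1}-1\Bigr)T_0 .
\]
To extend the proof beyond the hypothesis on the even Betti numbers, one would need a sufficiently strong upper bound for the left-hand side in terms of $T_0$. We have not found one.
\end{rem}

\section{Consequences of Theorem~\ref{thm:period}}\label{sec:consequences}

\subsection{Proof of Theorem~\ref{thm:isotrivial}}
Let $M\subset\GL(H^*(X,\bQ))$ be the monodromy group. It is finitely generated. Suppose that it contains no non-abelian free group. By the Tits alternative \cite{Tit72}, it is virtually solvable. By \cite[Corollaire 4.2.9]{Del71}, the identity component of its Zariski closure is semisimple. A connected group that is both solvable and semisimple is trivial, so $M$ is finite.

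Since $B\setminus U$ has codimension at least two, two general points of $U$ lie on a smooth projective complete intersection curve contained in $U$. The restriction of the family to this curve has finite monodromy, so it is isotrivial by Theorem~\ref{thm:period}. The moduli map therefore takes the same value at any two general points, and is constant.

For the last assertion, note that a quotient of an amenable group contains no non-abelian free group. If instead the \'etale fundamental group is finite, then $M$ is finite, because finitely generated linear groups are residually finite. \qed

\subsection{Positivity on the base}
Viehweg and Zuo asked whether the logarithmic cotangent bundle of the base of an effectively parametrized family is weakly positive \cite{VZ02}. For our fibers and a projective base, the Period Theorem reduces this to known Hodge theory.

\begin{cor}\label{cor:base}
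Let $f:Y\to B$ be a smooth projective family of canonically polarized manifolds over a projective manifold, with fibers satisfying (A) or (B). Let $\Phi$ be the period map of $\bigoplus_kR^kf_*\bQ$.
\begin{enumerate}
\item If $f$ has maximal variation, then $\Phi$ is generically finite and $\Omega^1_B$ is weakly positive.
\item If the moduli map is finite, then $\Phi$ is finite, and the Griffiths line bundle
\[
\Lambda:=\bigotimes_{k,p}\det F^p\bigl(R^kf_*\bC\otimes\sO_B\bigr)
\]
is ample.
\end{enumerate}
\end{cor}

\begin{proof}
The fibers of $\Phi$ are closed analytic subsets of $B$, hence projective. Apply Theorem~\ref{thm:period} to the normalization of any irreducible curve in such a fiber. It shows that the curve is contracted by the moduli map. This proves both finiteness statements.

Zuo proved that the base of a polarized variation of Hodge structure with generically immersive period map has weakly positive logarithmic cotangent bundle \cite{Zuo00}. This gives (1).

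By \cite{Gri70}, the Hodge metric on $\Lambda$ has semipositive curvature, and the curvature is positive on each tangent vector outside the kernel of the differential of the local period map. If $\Phi$ is finite, it follows that $\Lambda^{\dim Z}\cdot Z>0$ for every positive-dimensional subvariety $Z\subset B$. The Nakai--Moishezon criterion gives (2).
\end{proof}

\end{document}
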